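\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Li}{\mathrm{Li}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

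\begin{document}

\title[Half-integral weight eigenforms modulo powers of two]{Distribution modulo powers of two for coefficients of half-integral weight eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F37; Secondary 11F33, 11F80, 11N69}
\keywords{Half-integral weight, Fourier coefficients, equidistribution, Galois representations, twisted multiplicativity}

\begin{abstract}
We consider a Hecke eigenform of half-integral weight with integer coefficients and at least one odd eigenvalue. We prove that its coefficients at squarefree indices are equidistributed among the residue classes of any given valuation modulo every power of two. We also prove a reciprocity law modulo four, which determines relative signs of the square roots in Waldspurger's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Galois representations are the basic tool for studying Fourier coefficients of modular forms modulo an integer. For an eigenform of integral weight, the coefficients are multiplicative and their values at primes are traces of Frobenius elements. Serre \cite{Ser} used these two facts to count coefficients in residue classes (see also \cite{BS}). For an eigenform $g=\sum c(n)q^n$ of half-integral weight, neither fact is available. The Hecke operators $T(\ell^2)$ only compare coefficients within one square class, and Waldspurger's formula \cite{Wa} gives $c(n)$ for squarefree $n$ only as a square root of a central $L$-value.

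This leaves the following problem, on which there has been work since Serre's discussion of half-integral weight in \cite[(4.13)]{Ser}:
\begin{enumerate}
\item[$\bullet$] Suppose that the $c(n)$ are integers. How are they distributed in the residue classes to a fixed modulus?
\end{enumerate}

For odd moduli, Bruinier and Ono \cite{BO} and Ahlgren and Boylan \cite{AB} show under suitable hypotheses that each nonzero class is attained $\gg \sqrt X/\log X$ times with $n\le X$; see \cite{BGS} for a further lower bound on nonzero coefficients. For the modulus $2$, the congruence $\theta\equiv 1$ for Jacobi's theta series reduces the problem to integral weight. This was noted by Serre and applied to central values in \cite{OS} and \cite{On}. The reduction fails already modulo $4$.

For higher powers of $2$, the recent preprint \cite{Div} treats the zero class, that is, the divisibility of the coefficients. Valuations of these coefficients also enter the non-vanishing arguments of Burungale and Tian \cite{BT}. To our knowledge, equidistribution among nonzero classes has not been proved for any cuspidal eigenform of half-integral weight and any modulus greater than $2$.

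In this paper we prove it for all powers of $2$, provided that one eigenvalue of $g$ is odd. In weight $3/2$, this covers the forms attached to elliptic curves without a rational point of order two. Let $v$ be the $2$-adic valuation, and let $j_0$ be the least value of $v(c(n))$ for squarefree $n$.
\begin{enumerate}
\item[$\bullet$] For each $j\ge j_0$, the number of squarefree $n\le X$ with $v(c(n))=j$ has order of magnitude $X(\log\log X)^{\beta_j}(\log X)^{-\alpha}$, where $\alpha$ is $1/3$ or $2/3$.
\item[$\bullet$] Along these $n$, the integers $c(n)/2^j$ are equidistributed among the odd classes modulo every power of $2$.
\end{enumerate}
The precise statement is Theorem \ref{T:main}. It requires no condition on the level or on the weight $k+1/2\ge 3/2$.

The proof rests on three observations:
\begin{enumerate}
\item[$\bullet$] Although there is no operator $T_p$ in half-integral weight, for suitable primes $p$ the series $(U_pg+V_pg-g)/2$ is again an eigenform with integer coefficients. Passing to it lowers the modulus by a factor of $2$ and raises the level by $p$.
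\item[$\bullet$] The operators $U_p$ and $V_p$ change the character by a Legendre symbol. As a result, inertia at $p$ acts nontrivially on the reduction of the new form. The action can be computed as for the auxiliary primes of Taylor and Wiles \cite{TW}.
\item[$\bullet$] Differences of such forms are exactly what the method of Daboussi and K\'atai \cite{Ka} produces when it is applied to exponential sums in $c(n)$. The method can therefore be iterated until the modulus is $2$.
\end{enumerate}
Gaining powers of $2$ by repeated differencing in the prime factors of $n$ is also the principle of Smith's work on Selmer groups and class groups \cite{Sm}, whose results we do not use. The paper is organized as follows.

In \S 2, we recall the facts on modular forms that we need, and bound the relevant Hecke algebras in terms of the number of primes dividing the level.

In \S 3, we introduce the difference operators. The key identity is Proposition \ref{P:key}.

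In \S 4, we prove equidistribution for odd coefficients, with uniformity in the level.

In \S 5, we use this uniformity to treat every valuation and arrive at Theorem \ref{T:main}.

In \S 6, we compute the second differences of $c(n)$ modulo $4$, under a mild additional hypothesis. They are given by a quadratic residue symbol in a quadratic field, so that the coefficients are twisted multiplicative modulo $4$. The result is Theorem \ref{T:rec}.

In the last section, we explain what this says about the signs in Waldspurger's formula, and indicate the cases that remain open.

\section{Modular forms of half-integral weight}

Fix an integer $k\ge 1$. All levels will be multiples of $8$. The letters $p$ and $\ell$ denote primes, and $\omega(n)$ is the number of primes dividing $n$. We put $G=\Gal(\ol\Q/\Q)$ and use arithmetic Frobenius elements. For a power series $f=\sum a_n(f)q^n$, write
$$U_pf=\sum a_{pn}(f)q^n,\qquad V_pf=\sum a_n(f)q^{pn},$$
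and let $\ol f$ be the reduction of $f$ modulo $2$.

\subsection{Reduction modulo two}
Let $\cH(M)$ and $\cM(M)$ be the groups of holomorphic modular forms on $\Gamma_1(M)$ with integer coefficients, of weights $k+1/2$ and $k+1$ respectively. In both weights, $\dia d$ acts by $\psi(d)$ on forms with character $\psi$. The lattice $\cM(M)$ spans the corresponding complex space. It is stable under $\dia d$, under $T_\ell$ for $\ell\nmid M$, and under $U_p$ for $p\mid M$ (cf. \cite[\S\S 12.3--12.4]{DI}).

The series $\theta=\sum_{n\in\Z}q^{n^2}$ is a unit of $\Z[[q]]$ congruent to $1$ modulo $2$. For $f\in\cH(M)$ we have $\theta f\in\cM(M)$ and $\theta\cdot\dia d f=\pm\dia d(\theta f)$. Hence $\dia d$ preserves $\cH(M)$, and
$$\cH(M)\longrightarrow \cM(M)/2\cM(M)\subset\F_2[[q]],\qquad f\mapsto \ol f,$$
commutes with $\dia d$.

We use the following results of Shimura \cite[Propositions 1.3, 1.5, Theorem 1.7]{Sh}. If $f$ has weight $k+1/2$, level $M$ and character $\psi$, then $U_pf$ and $V_pf$ have level $Mp$ and character $\psi\cdot\big(\frac{4p}{\cdot}\big)$. If $p\mid M$, then $U_pf$ has level $M$. For $\ell\nmid M$, the Hecke operator is given by
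\begin{equation}\label{F:Hecke}
a_n(T(\ell^2)f)=a_{\ell^2n}(f)+\Big(\frac{(-1)^kn}{\ell}\Big)\ell^{k-1}a_n(\dia\ell f)+\ell^{2k-1}a_{n/\ell^2}(\dia\ell^2f).
\end{equation}

\begin{lm}\label{L:square}
The operator $T(\ell^2)$ commutes with $U_p$ and $V_p$ for $p\ne\ell$. Moreover, $\ol{T(\ell^2)f}=T_\ell^2\,\ol f$ for $f\in\cH(M)$ and $\ell\nmid M$.
\end{lm}
\begin{proof}
The factor $(\frac p\ell)$ acquired by the character compensates for the change of the Legendre symbol in (\ref{F:Hecke}). This gives the first assertion. Since $(\frac n\ell)$ is odd exactly when $\ell\nmid n$, the reduction of $T(\ell^2)$ is
$$U_\ell^2+(1+V_\ell U_\ell)\dia\ell+V_\ell^2\dia\ell^2.$$
As $U_\ell V_\ell=1$, this is the square of the reduction $U_\ell+V_\ell\dia\ell$ of $T_\ell$.
\end{proof}

\subsection{Admissible forms}
From now on, we fix a nonzero form
$$g=\sum_n c(n)q^n\in\cH(N)$$
which has a character and satisfies $T(\ell^2)g=\lambda_\ell g$ for all $\ell\nmid N$. Since the coefficients are integers, so are the $\lambda_\ell$, and the character takes the values $\pm1$. \emph{We assume throughout that some $\lambda_\ell$ is odd.} All implied constants may depend on $g$.

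\begin{dfn}
Let $M$ be a multiple of $N$. A form $f\in\cH(M)$ is called admissible of level $M$ if $T(\ell^2)f=\lambda_\ell f$ and $\dia\ell^2f=f$ for all $\ell\nmid M$.
\end{dfn}

Admissibility is preserved by sums, by $U_p$ and $V_p$, and by division by $2$ when the quotient has integer coefficients. In particular, for squarefree $m$ the form
\begin{equation}\label{F:gm}
g_m:=\prod_{p\mid mN}(1-V_pU_p)\prod_{p\mid m}U_p\,g=\sum_{(n,mN)=1}c(mn)q^n
\end{equation}
is admissible of level $(mN)^2$. It has a character. By (\ref{F:Hecke}), each of its coefficients is therefore an integer multiple of a coefficient at a squarefree index.

\subsection{The Hecke algebra}
Let $\T_M$ be the $\Z_2$-algebra generated by the $T_\ell$ and $\dia\ell$, for $\ell\nmid M$, acting on $\cM(M)\otimes\Z_2$. It is reduced. To each homomorphism $\T_M\to\ol\Q_2$ is attached a two-dimensional representation $\rho$ of $G$, unramified outside $M$. This is Deligne's theorem for cusp forms (cf. \cite[\S 6]{DS}), while for Eisenstein series $\rho$ is a sum of two characters. By Chebotarev's theorem, the traces and determinants define continuous maps
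$$\bt,\bd:G\to\T_M,\qquad \bt(\Frob_\ell)=T_\ell,\quad \bd(\Frob_\ell)=\ell^k\dia\ell.$$
They are compatible with changes of level.

Consider the finite ring
$$R_M:=\T_M\big/\big(2,\ (T_\ell-\lambda_\ell)^2,\ (\dia\ell-1)^2:\ \ell\nmid M\big).$$
By Lemma \ref{L:square}, it acts on $\T_M\ol f$ for every admissible $f$ of level $M$. Taking for $f$ a primitive multiple of $g$, we see that $R_M\ne0$. Since $R_M$ is generated over $\F_2$ by elements of square zero, it is local with residue field $\F_2$, and
\begin{equation}\label{F:sq}
u^2=1 \text{ for every unit } u,\qquad x^2=0 \text{ for every non-unit } x.
\end{equation}
For squarefree $n$ prime to $M$, put $T_n=\prod_{\ell\mid n}T_\ell$. Then $a_n(\ol f)=a_1(T_n\ol f)$.

Let $\ol\rho:G\to\GL_2(\F_2)$ be the semisimple residual representation. It is unramified outside $N$, and $\tr\ol\rho(\Frob_\ell)=\lambda_\ell$ in $\F_2$. Thus $\lambda_\ell$ is odd exactly when $\ol\rho(\Frob_\ell)$ has order $3$. The image of $\ol\rho$ has order $3$ or $6$, and the primes with $\lambda_\ell$ even have density
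$$\alpha=1/3 \quad\text{or}\quad \alpha=2/3$$
accordingly. Let $K_0$ be the field cut out by $\ol\rho$.

Let $L_M$ be the smallest Galois extension of $\Q$ containing $K_0$ such that $\bt,\bd:G\to R_M$ factor through $\Gal(L_M/\Q)$. It is unramified outside $M$, and $L_M\subseteq L_{M'}$ when $M\mid M'$.

\begin{lm}\label{L:bounded}
The order of $R_M$ and the degree of $L_M$ are bounded in terms of $g$ and $\omega(M)$. The degree $[L_M:K_0]$ is a power of $2$.
\end{lm}
\begin{proof}
Let $\T'$ be the local factor of $\T_M$ mapping onto $R_M$. Let $\Pi$ be the image of $G$ under the product of the representations $\rho$ belonging to $\T'$. They all have residual representation $\ol\rho$, so $\Gal(\ol\Q/K_0)$ has pro-$2$ image in $\Pi$. This proves the last assertion. The quadratic characters of $K_0$ unramified at the finite places outside $M$ form a group of rank $O(\omega(M))$. Hence $\Pi$ is topologically generated by elements $y_1,\dots,y_d$ with $d=O(\omega(M))$.

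Consider the $2^d$ products $y_{i_1}\cdots y_{i_s}$ with $i_1<\dots<i_s$. Let $\T''\subseteq\T'$ be the $\Z_2$-algebra generated by their traces and by the $\bd(y_i)$, and let $D$ be the $\T''$-span of these products. The identities
\begin{align*}
y^2&=\bt(y)y-\bd(y),\\
yz+zy&=\bt(y)z+\bt(z)y+\bt(yz)-\bt(y)\bt(z)
\end{align*}
show that $D$ is a ring. It is compact, so it contains $\Pi$. All traces and determinants therefore lie in $\T''$, and $\T''=\T'$. It follows that $R_M$ has a bounded number of generators, and so has bounded order by (\ref{F:sq}).

Finally, $\bt:G\to R_M$ factors through the unit group of $D\otimes_{\T'}R_M$, a ring of order at most $|R_M|^{2^d}$, while $\bd$ is a homomorphism to $R_M^\times$. This bounds $[L_M:\Q]$.
\end{proof}

\subsection{Ramification}
The next lemma expresses, in terms of traces, the local splitting familiar from \cite{TW}.

\begin{lm}\label{L:local}
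Let $p\nmid N$ divide $M$ exactly once, with $\lambda_p$ odd. Let $\phi$ be a Frobenius element and $\tau$ an inertia element at one place above $p$. Then $\bt(\phi)$ is a unit of $R_M$. For admissible $f$ of level $M$ and $y\in G$, one has
$$\bt(\phi)\big(\bt(y\tau)-\bt(y)\big)\ol f=\big(\bt(y\phi)+U_p\bt(y)\big)(\bd(\tau)-1)\ol f.$$
\end{lm}
\begin{proof}
The residue of $\bt(\phi)$ is $\lambda_p=1\in\F_2$, which gives the first claim. Consider a newform, cuspidal or Eisenstein, which belongs to $\T'$. Its representation $\rho$ has one of three shapes at $p$ (cf. \cite{Ca} for cusp forms).
\begin{enumerate}
\item[$\bullet$] The level of the newform is prime to $p$, and $\rho$ is unramified.
\item[$\bullet$] Its character is ramified at $p$. Then $\rho$ is locally $\mu_1\oplus\mu_2$ with $\mu_1$ unramified, and $U_p$ acts by $\mu_1(\phi)$ on its isotypic space in level $M$.
\item[$\bullet$] It is of Steinberg type at $p$. Then $\tr\rho(\phi)$ is $1+p$ times a unit.
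\end{enumerate}
The third case is excluded, since $\tr\rho(\phi)$ is a unit. In the other two cases,
$$(\tr\rho(\phi)-2U_p)(\rho(\tau)-1)=(\det\rho(\tau)-1)(\rho(\phi)-U_p).$$
Indeed, both sides vanish in the first case. In the second, both equal $(\mu_2(\phi)-\mu_1(\phi))(\mu_2(\tau)-1)$ times the projection onto $\mu_2$. Multiplying by $\rho(y)$ and taking traces gives an identity of operators on the $\T'$-summand of $\cM(M)\otimes\Z_2$. As $\ol f$ lies in the reduction of that summand, the result follows.
\end{proof}

\section{Difference operators}

\subsection{Neutral primes}
A prime $p\nmid M$ is called \emph{neutral} for $M$ if $T_p=\dia p=1$ in $R_M$. If $\ol\rho(y)$ has order $3$, then (\ref{F:sq}) gives
\begin{equation}\label{F:neutral}
\bt(y^2)=\bt(y)^2=1,\qquad \bd(y^2)=1
\end{equation}
in every $R_M$. We fix one such square $\sigma=y^2\in G$. Every prime $p\nmid M$ whose Frobenius class in $L_M$ is that of $\sigma$ is then neutral for $M$.

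Let $f$ be admissible of level $M$ and let $p$ be neutral for $M$. Then
\begin{equation}\label{F:UV}
U_p\ol f+V_p\ol f=\ol f.
\end{equation}
Therefore
$$\partial_pf:=\tfrac12\,(U_pf+V_pf-f)$$
is admissible of level $Mp$, and
\begin{equation}\label{F:coef}
a_n(\partial_pf)=\tfrac12\big(a_{pn}(f)-a_n(f)\big)\quad\text{for } p\nmid n.
\end{equation}

Let $\eta$ denote the unique nontrivial continuous homomorphism from an inertia group at $p$ to $\F_2$.

\begin{lm}\label{L:inertia}
Let $\phi$ and $\tau$ be as in Lemma \ref{L:local}, and put $h=\ol{\partial_pf}$. Then for all $y\in G$,
\begin{align}
(\bd(\tau)-1)h&=\eta(\tau)\ol f,\label{F:diamond}\\
\big(\bt(y\tau)-\bt(y)\big)h&=\eta(\tau)\big(\bt(y\phi)+U_p\bt(y)\big)\ol f.\label{F:inertia}
\end{align}
\end{lm}
\begin{proof}
We have $\bd(\tau)=\dia d$, where $d\equiv1 \bmod M$ and $\big(\frac{4p}d\big)=\big(\frac dp\big)=(-1)^{\eta(\tau)}$. This operator fixes $f$, and multiplies $U_pf$ and $V_pf$ by $(-1)^{\eta(\tau)}$. So it fixes $\partial_pf$ if $\eta(\tau)=0$, and sends it to $-\partial_pf-f$ otherwise. This proves (\ref{F:diamond}). Now (\ref{F:inertia}) follows from Lemma \ref{L:local}, because $\bt(\phi)\ol f=T_p\ol f=\ol f$.
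\end{proof}

\begin{cor}\label{C:raise}
Suppose $\eta(\tau)=1$. Let $\ell\nmid Mp$ have the Frobenius class of $\tau$ in $L_{Mp}$. Then $\lambda_\ell$ is even, and
$$a_{p\ell n}(f)-a_{\ell n}(f)\equiv 2a_n(f) \pmod 4\quad\text{for } (n,p\ell)=1.$$
\end{cor}
\begin{proof}
The first claim holds since $\ol\rho(\tau)=1$. Taking $y=1$ in (\ref{F:inertia}) gives $T_\ell h=\ol f$. Now compare $n$-th coefficients, using (\ref{F:coef}).
\end{proof}

\subsection{Iterated differences}

\begin{dfn}\label{D:chain}
A chain of length $r\ge0$ is a sequence of admissible forms $f_0,\dots,f_r$ of levels $M_0,\dots,M_r$ such that
$$f_i=\partial_{p_i}f_{i-1}-\partial_{p_i'}f_{i-1},\qquad M_i=M_{i-1}p_ip_i'.$$
Here $p_i\ne p_i'$ are primes not dividing $M_{i-1}$, both having the Frobenius class of $\sigma$ in $L_{M_{i-1}}$.
\end{dfn}

Let $\Gamma_M\subseteq R_M^\times$ be the group generated by the $\bt(y)$ for which $\ol\rho(y)$ has order $3$.

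\begin{prop}\label{P:key}
For a chain of length $r\ge1$, there exists $\gamma\in\Gamma_{M_r}$ such that $\gamma\ol f_0=\ol f_0$ and
$$a_n(\gamma\ol f_r)=a_n(\ol f_r)+a_n(\ol f_0)\quad\text{for } (n,M_r)=1.$$
\end{prop}
\begin{proof}
For each $i$, choose a place above $p_i$ with a Frobenius element $\phi_i$ that agrees with $\sigma$ on $L_{M_0}$. At the same place, choose an inertia element $\tau_i$ with $\eta(\tau_i)=1$. Put $x_i=\bd(\tau_i)-1$. Then $x_i^2=0$, and repeated use of (\ref{F:diamond}) gives
\begin{equation}\label{F:top}
x_1x_2\cdots x_r\,\ol f_r=\ol f_0.
\end{equation}
For $I\subseteq\{1,\dots,r\}$, let $\tau_I$ be the product of the $\tau_i$, $i\in I$, in increasing order of $i$. We use the same notation for other products. Define
$$\gamma:=\prod_{I}\bt(\sigma^2\tau_I)\in\Gamma_{M_r}.$$
Each factor acts on $\ol f_0$ as $\bt(\sigma^2)=1$. We compute $\gamma\ol f_r$ in three steps.

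\smallskip
First, let $A$ be the commutative algebra generated by $\T_{M_r}$ and the operators $U_i:=U_{p_i}$, taken modulo the annihilator of $\ol f_r$. Extend $\bt$ linearly to the group ring $A[G]$, and put
$$\varepsilon_i=\bt(\phi_i)^{-1}(\phi_i+U_i)\in A[G].$$
Lemma \ref{L:local} says that $\bt(y\tau_i)=\bt(y(1+x_i\varepsilon_i))$ for all $y\in A[G]$. Since $\bt(yz)=\bt(zy)$, this substitution may be made anywhere in a product. Hence
$$\bt(\sigma^2\tau_I)=1+\sum_{\emptyset\ne J\subseteq I}\mu_Jx_J,\qquad \mu_J:=\bt(\sigma^2\varepsilon_J).$$
Regard the $\mu_J$ for a moment as indeterminates over $\F_2$, and the $x_i$ as indeterminates of square zero. If one $x_i$ is set to zero, the factors of $\gamma$ become equal in pairs, and each has square $1$. Therefore
\begin{equation}\label{F:kappa}
\prod_I\Big(1+\sum_{\emptyset\ne J\subseteq I}\mu_Jx_J\Big)=1+\kappa(\mu)\,x_1\cdots x_r
\end{equation}
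for a universal polynomial $\kappa$. By (\ref{F:top}), we get $\gamma\ol f_r=\ol f_r+\kappa(\mu)\ol f_0$.

\smallskip
Second, we work modulo the annihilator of $\ol f_0$. There $\bt$ factors through $\Gal(L_{M_0}/\Q)$, so each $\phi_i$ may be replaced by $\sigma$. Write $\F_4=\F_2(\zeta)$. By (\ref{F:neutral}), we have $\bt(\sigma^a)=\zeta^a+\zeta^{2a}$. Thus $\mu_J$ becomes the polynomial
$$\zeta^2\prod_{i\in J}(\zeta+U_i)+\zeta\prod_{i\in J}(\zeta^2+U_i)\ \in\ \F_2[U_1,\dots,U_r].$$
Applying $U_i$ to (\ref{F:UV}) shows that $U_i^2+U_i+1$ annihilates $\ol f_0$. The quotient of $\F_2[U_1,\dots,U_r]$ by these relations is reduced. So it suffices to evaluate $\kappa(\mu)$ at the points $U_i=\zeta+b_i$, where $b_i\in\F_2$. At such a point, the factor indexed by $I$ in (\ref{F:kappa}) equals
$$\prod_{i\in I}(1+b_ix_i)\cdot\Phi\Big(\prod_{i\in I}(1+x_i)\Big),\qquad \Phi(z):=\zeta^2+\zeta z.$$
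For $r=1$, this gives $\kappa(\mu)=b_1+\zeta=U_1$. For $r\ge2$, each $1+b_ix_i$ occurs an even number of times in the product over $I$, and drops out.

\smallskip
Third, let $r\ge2$. Put $\delta=z\,\frac{d}{dz}$ and $w=\delta\Phi/\Phi$. For a rational function $F$ regular at $z=1$, one has $F(z(1+x_i))=F(z)+x_i\,\delta F(z)$. By induction on $r$, it follows that
$$\prod_I\Phi\Big(z\prod_{i\in I}(1+x_i)\Big)^{(-1)^{r-|I|}}=1+(\delta^{r-1}w)(z)\,x_1\cdots x_r.$$
At $z=1$ each factor has square $1$, so the signs in the exponents are immaterial. Now
$$\delta w=w-w^2,\qquad \delta^2w=(1-2w)\,\delta w=\delta w.$$
Since $w(1)=\zeta$, we obtain $\kappa(\mu)=\zeta+\zeta^2=1$.

\smallskip
Thus $\kappa(\mu)\ol f_0$ equals $\ol f_0$ if $r\ge2$, and equals $U_{p_1}\ol f_0=\ol f_0+V_{p_1}\ol f_0$ if $r=1$. In both cases it agrees with $\ol f_0$ at the indices prime to $M_r$.
\end{proof}

\section{The case of odd coefficients}

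Let $\cP$ be the set of primes $\ell\nmid N$ with $\lambda_\ell$ odd, and let $\cS$ be the set of squarefree products of such primes. Denote by $\cS_M(X)$ the set of $s\in\cS$ with $s\le X$ and $(s,M)=1$, and put $S(X)=|\cS_1(X)|$. Since $\cP$ is a Frobenian set of density $1-\alpha$, one has (cf. \cite[\S2]{Ser})
$$S(X)\sim C_0X(\log X)^{-\alpha},\qquad C_0>0.$$
We have $|\cS_M(X)|=\sum_d(-1)^{\Omega(d)}S(X/d)$. Here $d$ runs over the integers composed of primes of $\cP$ dividing $M$, and $\Omega$ counts prime factors with multiplicity. As $S(X/d)\ll d^{-1/2}S(X)$, it follows that
\begin{equation}\label{F:count}
|\cS_M(X)|\sim S(X)\prod_{p\mid M,\ p\in\cP}\frac p{p+1}\qquad(X\to\infty),
\end{equation}
uniformly for bounded $\omega(M)$.

\subsection{Good levels}
In \S5 the level will grow with $X$, so we need a uniform form of Chebotarev's theorem. Fix an integer $B$ and a finite set $\Sigma$ of primes containing the divisors of $N$.

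\begin{lm}\label{L:Cheb}
There is a set $\cE$ of primes, disjoint from $\Sigma$ and having $O(\log\log x)$ elements up to $x$, with the following property. Call a multiple $M$ of $N$ \emph{good} if $\omega(M)\le B$ and no prime of $\cE$ divides $M$. Then for good $M$ and any conjugacy class $C$ of $\Gal(L_M/\Q)$,
$$\#\{p\le x:\Frob_p\in C\}\sim\frac{|C|}{[L_M:\Q]}\,\Li(x),$$
uniformly as $\log x/\log M\to\infty$.
\end{lm}
\begin{proof}
By Lemma \ref{L:bounded}, $L_M$ has bounded degree, so its discriminant is $M^{O(1)}$. By \cite[Corollary 1.2]{TZ}, the asymptotic formula holds with $\Li(x)$ replaced by $\Li(x)\pm\Li(x^{\xi})$. Here $\xi$ is the exceptional simple real zero of the zeta function of $L_M$, and the second term is omitted if there is no such zero. It suffices to arrange that $1-\xi\gg1/\log M$.

By \cite[Theorem 3]{St}, $\xi$ is a zero of the Dirichlet $L$-function of a quadratic subfield of $L_M$. For small $c_1>0$, list the fundamental discriminants $D$ whose $L$-function has a real zero exceeding $1-c_1/\log|D|$. By Landau's theorem \cite[Chapter 14]{Da}, they satisfy $|D_{i+1}|>|D_i|^2$. From each $D_i$ with $\omega(D_i)\le B$ take the largest prime factor, and let $\cE$ consist of these primes, apart from those in $\Sigma$. Such a factor is at least $(|D_i|/4)^{1/B}$, which gives the bound on $\cE$.

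If $M$ is good and $D_i$ is ramified only at primes dividing $M$, then its largest prime factor lies in $\Sigma$. This leaves finitely many $D_i$, and their zeros are bounded away from $1$.
\end{proof}

In the rest of this section, $M$ is good and $o(1)$ refers to $\log X/\log M\to\infty$. It is uniform in all data other than $g$, $B$ and $\Sigma$. Choose $Y$ and $Y'$, with $Y'/Y$ a power of $2$, such that
$$\frac{\log Y}{\log M},\quad\frac{\log Y'}{\log Y},\quad\frac{\log X}{\log Y'}\ \longrightarrow\ \infty.$$
Let $C\subset\Gal(L_M/\Q)$ be a nonempty union of conjugacy classes on which $\ol\rho$ has order $3$. Let $\cP_C$ be the set of primes in $(Y,Y']$ outside $\cE$ with Frobenius class in $C$. By Lemma \ref{L:Cheb}, the sum $\Lambda_C=\sum_{p\in\cP_C}1/p$ tends to infinity.

\begin{lm}\label{L:TK}
For any function $W$ on $\cS$ with $|W|\le1$,
$$\sum_{s\in\cS_M(X)}W(s)=\frac1{\Lambda_C}\sum_{p\in\cP_C}\ \sum_{s\in\cS_{Mp}(X/p)}W(ps)+o(S(X)).$$
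\end{lm}
\begin{proof}
This is the Tur\'an--Kubilius argument. Let $d$ be a prime of $\cP_C$ or a product of two distinct such primes. By (\ref{F:count}), a proportion $(1+o(1))/d$ of $\cS_M(X)$ is divisible by $d$. If $\omega_C(s)$ counts the divisors of $s$ in $\cP_C$, then $\omega_C(s)/\Lambda_C-1$ therefore has mean square $o(1)$ on $\cS_M(X)$. So we may insert the weight $\omega_C(s)/\Lambda_C$ in the sum on the left, which gives the formula.
\end{proof}

\subsection{Equidistribution in the Hecke algebra}

\begin{prop}\label{P:Gamma}
For each $u\in\Gamma_M$, the proportion of $s\in\cS_M(X)$ with $T_s=u$ is $|\Gamma_M|^{-1}+o(1)$.
\end{prop}
\begin{proof}
Let $\nu_X$ be the probability distribution of $T_s$ for $s\in\cS_M(X)$. Let $u=\bt(y)$ be one of the generators of $\Gamma_M$, and take $C=\{z:\bt(z)=u\}$. Lemma \ref{L:TK} and (\ref{F:count}) give
$$\nu_X=u_*\Big(\frac1{\Lambda_C}\sum_{p\in\cP_C}\frac{\nu_{X/p}}p\Big)+o(1),$$
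where $u_*$ is translation by $u$. For $Y\le x\le x'\le(1+\epsilon)x$ and $x\le Y'$, the measures $\nu_{X/x}$ and $\nu_{X/x'}$ differ by $O(\epsilon)+o(1)$. Apply Lemma \ref{L:Cheb} on such intervals, and then let $\epsilon\to0$. The expression in parentheses is seen to be $\nu^*+o(1)$, where $\nu^*$ is the average of $\nu_{X/x}$ over $[Y,Y']$ with respect to $dx/(x\log x)$.

The measure $\nu^*$ does not depend on $u$. Taking $u=\bt(\sigma)=1$ gives $\nu^*=\nu_X+o(1)$. Hence $\nu_X=u_*\nu_X+o(1)$ for every generator $u$. Since $\Gamma_M$ has bounded order, the result follows.
\end{proof}

\subsection{Exponential sums}
Write $\be(x)=e^{2\pi ix}$.

\begin{prop}\label{P:exp}
Let $f_0,\dots,f_r$ be a chain such that $M=M_r$ is good. Let $b\ge1$, with $r+b\ge2$ and $\omega(M)+2(b-1)\le B$. Then
$$\sum_{\substack{s\in\cS_M(X)\\ a_s(f_0)\ \mathrm{odd}}}\be\big(a_s(f_r)/2^b\big)=o(S(X)).$$
\end{prop}
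\begin{proof}
We use induction on $b$. Let $W(s)$ be the summand, extended by zero when $a_s(f_0)$ is even.

Suppose $b=1$, so that $r\ge1$. Then $W(s)=\Psi(T_s)$, where
$$\Psi(u)=\begin{cases}(-1)^{a_1(u\ol f_r)}&\text{if } a_1(u\ol f_0)=1,\\ 0&\text{otherwise.}\end{cases}$$
Every $u\in\Gamma_M$ is $T_s$ for some $s\in\cS$ prime to $M$. So Proposition \ref{P:key} gives $\Psi(u\gamma)=-\Psi(u)$. Thus $\Psi$ has mean zero on $\Gamma_M$, and we conclude by Proposition \ref{P:Gamma}.

Suppose $b\ge2$. Apply Lemma \ref{L:TK} with $C$ the class of $\sigma$. Any two distinct primes $p,p'\in\cP_C$ extend the chain by $f_{r+1}=\partial_pf_r-\partial_{p'}f_r$, and the level $Mpp'$ is good. For $s\in\cS$ prime to $Mpp'$, the integers $a_s(f_0)$, $a_{ps}(f_0)$ and $a_{p's}(f_0)$ have the same parity. When they are odd, (\ref{F:coef}) gives
$$W(ps)\ol{W(p's)}=\be\big(a_s(f_{r+1})/2^{b-1}\big),$$
where the bar now denotes complex conjugation.

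Divide $(Y,Y']$ into intervals $(P,2P]$. Let $H_P$ be the number of primes of $\cP_C$ in such an interval. It tends to infinity by Lemma \ref{L:Cheb}. We apply the Cauchy--Schwarz inequality in $s$, and use the induction hypothesis for the terms with $p\ne p'$. This is allowed since $\log(X/2P)/\log(Mpp')\to\infty$. We obtain
$$\Big|\sum_{\substack{p\in\cP_C\\ P<p\le2P}}\ \sum_{s\in\cS_{Mp}(X/p)}W(ps)\Big|^2\le S(X/P)^2\big(H_P+o(H_P^2)\big).$$
Each interval thus contributes $o(H_PS(X/P))$. Since $\sum_PH_PS(X/P)\ll\Lambda_CS(X)$, the proposition follows.
\end{proof}

\begin{cor}\label{C:odd}
Let $f$ be admissible of good level $M$, and let $b\ge1$ satisfy $\omega(M)+2b\le B$. Suppose that $a_s(f)$ is odd for some $s\in\cS$ prime to $M$. Then, for $\log X/\log M$ large, $a_s(f)$ is odd for $\gg S(X)$ elements of $\cS_M(X)$. Among these, each odd class modulo $2^b$ is attained with frequency $2^{1-b}+o(1)$.
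\end{cor}
\begin{proof}
The first assertion follows from Proposition \ref{P:Gamma}. For the second, apply Proposition \ref{P:exp} with $r=0$ to the odd multiples of $f$ and the moduli $4,\dots,2^b$. Every additive character modulo $2^b$ of order at least $4$ then has mean $o(1)$ on the odd values $a_s(f)$. This is equivalent to the assertion.
\end{proof}

\section{The case of arbitrary valuation}

Until the proof of Theorem \ref{T:main}, we consider only squarefree $n$ prime to $N$, and we assume that $c(n)\ne0$ for one of them. Write $n=ms$, where $s\in\cS$ and $\lambda_\ell$ is even for all $\ell\mid m$. The letter $m$ will always denote a squarefree integer of this second kind.

\subsection{Extremal indices}
Let $e(m)$ be the least valuation of a coefficient of the form $g_m$ in (\ref{F:gm}), with $e(m)=\infty$ if $g_m=0$. Clearly $e(m)\le e(m')$ when $m\mid m'$. If $e(m)$ is finite, put
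$$f^{(m)}=2^{-e(m)}g_m,\qquad M(m)=(mN)^2.$$
Then $f^{(m)}$ is admissible of level $M(m)$, and has an odd coefficient at a squarefree index prime to $M(m)$. The parity of such a coefficient depends only on the Frobenius classes in $L_{M(m)}$ of the primes dividing the index. So these primes can be replaced by others, avoiding any given finite set.

Part (i) of the next lemma is a divisibility statement of the kind studied in \cite{Div}. We include the short proof for eigenforms.

\begin{lm}\label{L:depth}
\begin{enumerate}
\item[(i)] One has $e(m)\to\infty$ as $\omega(m)\to\infty$.
\item[(ii)] Let $e(m)$ be finite and let $p$ be neutral for $M(m)$. There is a conjugacy class of $\Gal(L_{M(m)p}/\Q)$ such that every $\ell\nmid M(m)p$ with this Frobenius class has $\lambda_\ell$ even and $e(m\ell)\le e(m)+1$.
\item[(iii)] If $e(m\ell)=e(m)<\infty$, then $e(m\ell')=e(m)$ for every $\ell'\nmid M(m)$ with the same Frobenius class as $\ell$ in $L_{M(m)}$.
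\end{enumerate}
\end{lm}
\begin{proof}
By Lemma \ref{L:bounded}, the $D$-th power of the maximal ideal of $R_{M(m)}$ vanishes, for some $D$ depending only on $\omega(m)$. Suppose $e(m)<\infty$, and let $m'$ be a multiple of $m$ with at least $D$ further prime factors. Then $T_{m'/m}=0$ in $R_{M(m)}$, so $e(m')>e(m)$. Iterating this proves (i).

For (ii), apply Corollary \ref{C:raise} to $f^{(m)}$, at an index $n$ prime to $p\ell$ with odd coefficient. The coefficients at $\ell n$ and $p\ell n$ cannot both be divisible by $4$. Part (iii) follows from the remarks before the lemma.
\end{proof}

Fix $j\ge e(1)$ and $b\ge1$. By (i), the number
$$\beta:=\max\{\omega(m):e(m)\le j\}$$
is finite. Call $m$ \emph{extremal} if $\omega(m)=\beta$ and $e(m)\le j$. By (ii), an extremal $m$ has $e(m)=j$. By maximality, the squarefree indices at which $f^{(m)}$ has odd coefficients all lie in $\cS$.

Fix an extremal $m_0=\ell_1\cdots\ell_\beta$. We apply \S4 with $B=\omega(N)+\beta+2b$, and with $\Sigma$ the set of primes dividing $m_0N$. Let $\mathcal X(Z)$ be the set of extremal $m\le Z$ that have no prime factor in $\cE$.

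\begin{lm}\label{L:many}
For large $Z$, one has $\sum_{m\in\mathcal X(Z)}1/m\asymp(\log\log Z)^\beta$.
\end{lm}
\begin{proof}
Only the lower bound for $\beta\ge1$ needs proof. Suppose that $m\ell$ is extremal and that $m$ has no prime factor in $\cE$. We claim that there are a good level $M'\le(mN)^{O(1)}$ and a Frobenius class in $L_{M'}$ such that $m\ell'$ is extremal for all $\ell'\nmid M'$ in that class. If $e(m)=j$, this follows from Lemma \ref{L:depth}(iii). If $e(m)<j$, it follows from Lemma \ref{L:depth}(ii), since Lemma \ref{L:Cheb} provides a neutral prime $p\notin\cE$ of size $M(m)^{O(1)}$.

Starting with $m_0$, use the claim for $i=1,\dots,\beta$ in turn to replace $\ell_i$ by a prime $\ell_i'\notin\cE$ with
$$\frac{2i-1}{2\beta+1}\le\frac{\log\log\ell_i'}{\log\log Z}\le\frac{2i}{2\beta+1}.$$
At each step, $\log\ell_i'/\log M'\to\infty$. By Lemma \ref{L:Cheb}, the sum of $1/\ell_i'$ over the permitted primes is $\gg\log\log Z$, uniformly in the earlier choices. The resulting products are distinct and lie in $\mathcal X(Z)$.
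\end{proof}

\subsection{The main result}
We can now collect the results of the last two sections.

\begin{thm}\label{T:main}
Let $g=\sum c(n)q^n$ be a holomorphic modular form of weight $k+1/2\ge3/2$ on $\Gamma_0(N)$, with a Dirichlet character and integer coefficients. Suppose that $T(\ell^2)g=\lambda_\ell g$ for all $\ell\nmid N$, that some $\lambda_\ell$ is odd, and that
$$j_0=\min\{v(c(n)):n\text{ squarefree}\}$$
is finite. Let $\alpha\in\{1/3,2/3\}$ be the density of the primes with $\lambda_\ell$ even. For $j\ge j_0$, let $A_j(X)$ be the number of squarefree $n\le X$ with $v(c(n))=j$. Then there is an integer $\beta_j\ge0$ such that
$$A_j(X)\asymp\frac{X(\log\log X)^{\beta_j}}{(\log X)^\alpha}$$
as $X\to\infty$. Moreover, for every $b\ge1$ and every odd $a$,
$$\#\{n\le X\text{ squarefree}:c(n)\equiv2^ja\bmod 2^{j+b}\}\sim2^{1-b}A_j(X).$$
\end{thm}
\begin{proof}
We may assume $8\mid N$. First consider the $n=ms$ prime to $N$, and keep the notation above. Define $Z$ by $\log Z=\log X/\log\log X$. For $m\in\mathcal X(Z)$, the level $M(m)$ is good and $\log(X/m)/\log M(m)\to\infty$ uniformly. Also $c(ms)=2^ja_s(f^{(m)})$. By Corollary \ref{C:odd} and Lemma \ref{L:many}, these $m$ account for
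$$\asymp\sum_{m\in\mathcal X(Z)}S(X/m)\asymp S(X)(\log\log X)^\beta$$
integers $n\le X$ with $v(c(n))=j$. Along them, $c(n)/2^j$ is equidistributed among the odd classes modulo $2^b$.

We show that the remaining $n$ with $v(c(n))=j$ are negligible. There are none if $\beta=0$. In general they satisfy $\omega(m)\le\beta$, together with one of the following:
\begin{enumerate}
\item[$\bullet$] $\omega(m)<\beta$;
\item[$\bullet$] $m$ has a prime factor in $\cE$;
\item[$\bullet$] $m$ has a prime factor greater than $Z^{1/\beta}$.
\end{enumerate}
Since $\sum_{p\in\cE}1/p$ converges, those with $m\le\sqrt X$ number
$$\ll S(X)\sum_m\frac1m\ll S(X)(\log\log X)^{\beta-1}\log\log\log X.$$
By the classical bound for integers with at most $\beta$ prime factors, those with $m>\sqrt X$ number
$$\ll\sum_{s\in\cS,\ s\le\sqrt X}\frac{X(\log\log X)^{\beta-1}}{s\log X}\ll S(X)(\log\log X)^{\beta-1}.$$
This proves both assertions for indices prime to $N$, whenever $j\ge e(1)$. For $j<e(1)$, no such index has valuation $j$.

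Finally, any squarefree integer is uniquely $dn$ with $d\mid N$ and $(n,N)=1$. Each nonzero $g_d$ satisfies our standing hypotheses, with the same eigenvalues and a level having the same prime factors as $N$. Applying the above to these finitely many forms and adding the counts completes the proof.
\end{proof}

\begin{cor}
If in addition $c(n)$ is odd for some squarefree $n$, then every residue class modulo every power of $2$ contains $c(n)$ for $\gg X/(\log X)^{2/3}$ squarefree $n\le X$.
\end{cor}

\section{A reciprocity law modulo four}

In this section, we assume that $\ol\rho$ is surjective. We also assume that the parity of $c(n)$ is multiplicative in the following sense:
\begin{enumerate}
\item[(\textsf{M})] One has $c(\ell n)\equiv\lambda_\ell c(n) \pmod 2$ whenever $(n,N)=1$ and the prime $\ell\nmid nN$ is a square modulo $N$.
\end{enumerate}

\subsection{The symbol}
Let $K$ be the quadratic subfield of $K_0$. Let $\chi$ be a cubic character of $\Gal(K_0/K)$ with values in $\F_4^\times$, so that $\tr\ol\rho=\chi+\chi^{-1}$ on this group. Enlarging $N$, we may suppose that $O_K[1/N]$ is a principal ideal domain.

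A prime $p\in\cP$ splits in $K$ as $\mathfrak p\mathfrak p'$, where we label the factors so that $\chi(\mathfrak p)=\zeta$. Let $\pi_p$ generate $\mathfrak p$ in $O_K[1/N]$, and let $\pi_p'$ be its conjugate. For another prime $\ell=\mathfrak l\mathfrak l'$ of $\cP$, define the quadratic residue symbol
$$[p,\ell]:=\Big(\frac{\pi_p'}{\mathfrak l}\Big)\in\{\pm1\}.$$

Let $K'$ be the compositum of the quadratic extensions of $K$ that are unramified at the finite places outside $N$. For $p\in\cP$, put
$$E_p=L_{Np}\,K'\big(\sqrt{\pi_p},\sqrt{\pi_p'}\big),$$
and let $E_p^0$ be its largest subfield unramified at $p$. By Lemma \ref{L:bounded}, the fields $E_p^0$ have bounded degree. They are unramified outside $N$, so by the Hermite--Minkowski theorem their compositum $L$ is a number field. It is Galois over $\Q$, it contains $L_NK'$, and $[L:K_0]$ is a power of $2$.

Let $\cQ$ be the set of primes not dividing $N$ whose Frobenius elements in $L$ have order $3$. It has positive density. By (\ref{F:neutral}), its elements are neutral for $N$. They also split completely in $K'$, so on $\cQ$ the symbol does not depend on the choice of generators. For fixed $p$, it takes each of its two values for half of the $\ell\in\cQ$, because $L$ is unramified at $p$.

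\begin{thm}\label{T:rec}
Assume that $\ol\rho$ is surjective and that {\rm(\textsf{M})} holds. Let $p,\ell\in\cQ$ be distinct, and let $n$ be prime to $Np\ell$ with $c(n)$ odd. Then
$$c(n)\,c(np)\,c(n\ell)\,c(np\ell)\equiv[p,\ell]\pmod4.$$
Consequently, for distinct $p_1,\dots,p_r\in\cQ$ not dividing $n$,
\begin{equation}\label{F:twisted}
\frac{c(np_1\cdots p_r)}{c(n)}\equiv\prod_{i}\frac{c(np_i)}{c(n)}\prod_{i<i'}[p_i,p_{i'}]\pmod4.
\end{equation}
\end{thm}
\begin{proof}
All the coefficients in the statement are odd, since the primes of $\cQ$ are neutral. An element $z\in G$ that fixes $K'$ has square image in $(\Z/N\Z)^\times$. By (\textsf{M}) and Chebotarev's theorem,
\begin{equation}\label{F:M}
a_{n'}(\bt(z)\ol g)=\tr\ol\rho(z)\cdot a_{n'}(\ol g)\quad\text{for }(n',N)=1.
\end{equation}
Put $h=\ol{\partial_pg}$, and let $\xi:\Gal(\ol\Q/K)\to\F_2$ be the Kummer character of $\pi_p'$. On the set of $y\in G$ that fix $K'$ and satisfy $\chi(y)=\zeta$, consider
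$$\Delta(y):=a_n(\bt(y)h)+\xi(y)\in\F_2.$$
This depends only on the restriction of $y$ to $E_p$.

Let $\phi$ and $\tau$ be a Frobenius element and an inertia element at a place above $p$. By (\ref{F:inertia}) and (\ref{F:M}),
$$a_n(\bt(y\tau)h)-a_n(\bt(y)h)=\eta(\tau)\big(\tr\ol\rho(y\phi)+1\big).$$
If the place lies above $\mathfrak p$, then $\chi(y\phi)=\zeta^2$, and the right side is $0$. If it lies above $\mathfrak p'$, then $\chi(y\phi)=1$, and the right side is $\eta(\tau)$. In both cases it equals $\xi(\tau)$. Hence $\Delta(y\tau)=\Delta(y)$. The inertia groups at $p$ generate $\Gal(E_p/E_p^0)$, so $\Delta(y)$ depends only on the restriction of $y$ to $L$.

Take for $y$ a Frobenius element at a place above $\mathfrak l$. Then $y$ and $y^4$ agree on $L$. Also $\xi(y^4)=0$, and $\bt(y^4)=1$ by (\ref{F:neutral}). Therefore $a_{\ell n}(h)+\xi(y)=a_n(h)$. By (\ref{F:coef}), this says
$$c(np\ell)-c(n\ell)-c(np)+c(n)\equiv2\xi(y)\pmod4.$$
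For odd integers one has $c_1c_2c_3c_4\equiv1+c_1-c_2-c_3+c_4 \pmod 4$. Since $[p,\ell]=(-1)^{\xi(y)}$, the first assertion follows. The second follows by induction on $r$, as the symbol does not depend on $n$.
\end{proof}

\subsection{An example}

\begin{eg}
Consider the ternary forms
\begin{align*}
Q_1&=4x^2+11y^2+12z^2+4xz,\\
Q_2&=3x^2+15y^2+15z^2+2xy+2xz-14yz.
\end{align*}
Half the difference of their theta series,
$$g=\tfrac12(\theta_{Q_2}-\theta_{Q_1})=q^3-q^4-q^{11}-q^{12}+q^{15}+2q^{16}+\cdots,$$
is the eigenform of weight $3/2$ attached to $X_0(11)$ (cf. \cite{Gr}). Here $\lambda_3=-1$, $K=\Q(\sqrt{-11})$, and $K_0$ is the ring class field of discriminant $-44$. So Theorem \ref{T:main} applies, with $j_0=0$ and $\alpha=2/3$.

We check (\textsf{M}). Let $(n,22)=1$. The involutions $y\mapsto-y$ of $Q_1$ and $y\leftrightarrow z$ of $Q_2$ show that $c(n)$ has the parity of the number $n_1$ of pairs $\pm(x,y)$ with $3x^2+4xy+16y^2=n$. This number is zero unless $n\equiv3\bmod4$. In that case, the ideals of norm $n$ in the order of discriminant $-176$ lie in one genus, consisting of three classes. These contain $n_0$, $n_1$ and $n_1$ of the ideals, where $\chi$ is trivial on the first class only. The total is even because $n$ is not a square, so $n_0$ is even. Hence
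$$c(n)=n_1=n_0-n_1=\sum_{\mathrm N\mathfrak a=n}\chi(\mathfrak a)\quad\text{in }\F_4.$$
The last sum is multiplicative in $n$ and equals $\lambda_\ell$ at a prime $\ell$. Thus (\textsf{M}) holds, and Theorem \ref{T:rec} applies as well.
\end{eg}

\section{Some remarks}

\subsection{Signs in Waldspurger's formula}
Kohnen asked which square root of the central $L$-value is given by $c(n)$ (cf. \cite{HKKL}). Theorem \ref{T:rec} gives a partial answer. Let $g$ be cuspidal, let $n$ be squarefree and prime to $N$ with $c(n)$ odd, and let $s=p_1\cdots p_r$ be as in (\ref{F:twisted}). Then $s$ is a square at each place dividing $N$, so $|c(ns)/c(n)|$ is determined by central values \cite[Corollaire 2]{Wa}. An odd integer is determined by its absolute value and its class modulo $4$. Hence (\ref{F:twisted}) recovers the sign of $c(ns)$ from these central values, the signs of $c(n)$ and the $c(np_i)$, and the symbols $[p_i,p_{i'}]$.

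The identity (\ref{F:twisted}) has the same shape as the twisted multiplicativity of Gauss sums, and of the coefficients of metaplectic theta functions with a unique Whittaker model (cf. \cite{KP}).

\subsection{Cases not covered}
Our argument varies the prime factors of $n$. It gives no information on the distribution of $c(p)$ modulo $4$ as $p$ runs over primes. For the same reason it does not treat eigenforms with all $\lambda_\ell$ even, for which the set $\cP$ is empty.

We have used that the coefficients are rational integers, in particular that $R_M$ has residue field $\F_2$. For a larger residue field, one would need to determine the span of the elements $\kappa(\mu)$ in Proposition \ref{P:key} as the choices there vary. Lastly, we have found only the order of magnitude of $A_j(X)$, and we do not claim an asymptotic formula for it.

\end{document}
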